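# Nested Amplitude Amplification below the Grover Bound for the Binary Knapsack Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demmler and Hess nested a partial Amplitude Amplification inside Grover Adaptive Search and observed lower costs on a class of uncorrelated knapsack instances. We show that their nesting can save at most a linear factor, and we give a nested protocol that lowers the exponent. It solves every binary knapsack instance with $n$ items in time $O^*(2^{0.47n})$, using a linear number of qubits, ordinary classical memory and no quantum random access memory. The best worst-case exponent we know of under these restrictions is $0.49$, attained by a recent classical algorithm. More generally, for every $0<s\le 0.47$, classical memory $O^*(2^{sn})$ suffices for time $O^*(2^{(1/2-3s/47)n})$. The proof makes no assumption on weights, profits or capacity. It rests on a dichotomy: either many assignments near a solution have different sums, which nested amplification exploits, or the solution survives an exponential classical pruning of the search space.

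## I. Introduction

Amplitude Amplification (AA) [1], [2] speeds up exhaustive search quadratically. Through Grover Adaptive Search (GAS) [3], it solves the binary knapsack problem in time $O^*(2^{n/2})$ on a small quantum register. The Quantum Tree Generator (QTG) [4] improves the initial state of this search. Building on nested quantum search [5], Demmler and Hess [6] added a partial amplification of the first items. Their simulations, with up to 40 items, show an advantage on uncorrelated instances with a capacity to weight ratio above $0.6$, and none in general on weakly correlated instances.

This paper asks whether nesting can provably lower the exponent for arbitrary instances. We keep the quantum resources of [6]: a linear number of qubits and no quantum random access memory (QRAM).

For worst-case exponents, knapsack is equivalent to Subset Sum [7]. The classical exponent $1/2$ [8], [9] was only recently improved [10], [11], and the best value we know of is $0.49$ [11]. Another recent algorithm has exponent slightly below $1/2$ with memory $2^{0.24725n}$ [12]. Quantum algorithms reach $1/3$ [13] and $2/7$ [14], but they need exponentially large QRAM. Collision search without QRAM as in [15] needs exponentially many qubits instead. With polynomially many qubits and ordinary memory, Baumann and Linnhoff-Popien [16] obtain a speedup for the pigeonhole variant of Equal Subset Sum, using the promise of that problem.

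The closest work is that of Helm and May [17]. They combine the collision search of Chailloux, Naya-Plasencia and Schrottenloher [18] with the representation technique of Howgrave-Graham and Joux [19]. This gives exponent $0.43$ with linearly many qubits for *random* Subset Sum instances (see also [20]). Such analyses need partial sums to be well distributed, which can fail for a given instance. Our nested search follows their design, and our contribution is to remove the need for a random instance.

Dichotomies between few and many distinct sums go back to Austrin, Kaski, Koivisto and Nederlof [21]; see also [22], [23]. The nested search needs an unbalanced split of the solution, so a count of all subset sums of a block is not enough. We prove a dichotomy for the neighborhood of the solution itself, using the noise operator on the Boolean cube. The outcome is the worst-case exponent $0.47$, and an exponent below $1/2$ for every positive memory exponent (Theorem 1).

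## II. Background

### A. The binary knapsack problem

Given weights $w\in\mathbb N^n$, profits $p\in\mathbb N^n$ and a capacity $c$, all of at most $b$ bits, the task is to maximize $p\cdot x$ over $x\in\{0,1\}^n$ subject to $w\cdot x\le c$. The following reduction is due to [7]. We include a proof for completeness.

**Lemma 1.** For any threshold $0\le V\le\sum_ip_i$, one can compute in polynomial time a list of equations $a\cdot x=t$ with integer coefficients of $O(b+\log n)$ bits, such that $x\in\{0,1\}^n$ satisfies one of them exactly when $w\cdot x\le c$ and $p\cdot x\ge V$.

*Proof.* Consider one inequality $v\cdot x\le d$. Put $\Delta=d-v\cdot x$ and
$$g_i(x)=\lfloor d/2^i\rfloor-\sum_l\lfloor v_l/2^i\rfloor x_l .$$
Then $g_0=\Delta$ and $\Delta/2^i-1<g_i\le\Delta/2^i+n$. Hence $g_i\ge n$ implies $\Delta\ge0$. If $\Delta\ge2n$, some $i=O(b+\log n)$ has $n\le\Delta/2^i<2n$, and then $n\le g_i<3n$.

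So $\Delta\ge0$ holds exactly when $0\le g_0<2n$, or $n\le g_i<3n$ for one of these $i$. This is a disjunction of polynomially many equations. Apply it to $w\cdot x\le c$ and to $-p\cdot x\le-V$. Finally, two equations $v\cdot x=t_1$ and $v'\cdot x=t_2$ are together equivalent to $(v+Nv')\cdot x=t_1+Nt_2$, where $N=1+|t_1|+\sum_l|v_l|$. ∎

### B. The cost model

A classical random access machine applies one- and two-qubit gates and measurements to a quantum register. Time counts classical steps and gates together, including all preprocessing. Classical memory is never addressed in superposition, so a circuit that depends on a table pays for every entry it uses.

The notation $O^*$ hides factors polynomial in $n$ and $b$. Logarithms are binary, $h$ is the binary entropy, and $1_D$ is the indicator vector of a set $D$.

### C. Amplitude Amplification

Let a circuit $A$ produce a marked outcome with probability $\sin^2\theta$, where $0<\theta\le\pi/2$. We use three standard facts.

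- **(A1)** After $r$ Grover iterations, every marked amplitude has been multiplied by $\sin((2r+1)\theta)/\sin\theta$ [2].
- **(A2)** If $r$ is uniform in $\{0,\dots,J-1\}$ and $J\ge1/\sin2\theta$, the mean success probability is at least $1/4$ [24, Lemma 2].
- **(A3)** Given $\gamma>0$, a procedure with $O(\gamma^{-1/2})$ calls to $A$, $A^\dagger$ and the oracle finds a marked outcome with probability at least $1/2$ whenever $\sin^2\theta\ge\gamma$ [2].

## III. Nested Amplitude Amplification

### A. The baseline approach

Let $\alpha^2$ be the probability that the QTG produces an assignment better than the incumbent. In the cost unit of [6], plain GAS finds one at expected cost $O(n/\alpha)$. The nested protocol of [6] cuts the decision tree at a depth $d$. A run with $r_{\rm in}$ inner and $r$ outer iterations costs $C=(2r+1)(n+2r_{\rm in}d)$.

**Proposition 1.** Such a run improves the incumbent with probability at most $(C\alpha/d)^2$.

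*Proof.* Every improving assignment has a prefix marked by the inner oracle. By (A1) and $|\sin N\theta|\le N\sin\theta$ for integers $N\ge1$, the two amplifications multiply its amplitude by at most $(2r_{\rm in}+1)(2r+1)$ in absolute value. This is at most $C/d$. ∎

Constant success probability therefore requires total cost $\Omega(d/\alpha)$, so the saving over $n/\alpha$ is at most a factor $O(n/d)$.

### B. The nested approach

To gain more, we give the outer oracle an exponentially expensive task and let the inner amplification reduce the number of calls to it. This is the mechanism of [18]. We need a version that uses only an upper bound on the probability of passing the inner test.

**Lemma 2.** Let $A$ prepare a superposition whose measurement has distribution $\nu$. Let $f$ and $g$ be predicates such that $g$ implies $f$. Suppose that $A$ and the oracle for $f$ take polynomial time, and that the oracle for $g$ takes time $G$. Given $0<\gamma\le\varphi\le1$, there is a procedure with running time
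$$O^*\big(\gamma^{-1/2}+G\sqrt{\varphi/\gamma}\,\big)$$
that finds an outcome satisfying $g$ with probability at least $1/2$ whenever $\nu(g)\ge\gamma$ and $\nu(f)\le\varphi$.

*Proof.* Let $r_{\rm in}$ be the largest integer with $2r_{\rm in}+1\le\varphi^{-1/2}$. Then $2r_{\rm in}+1\ge\varphi^{-1/2}/3$. Let $A'$ be $A$ followed by $r_{\rm in}$ Grover iterations for $f$.

Write $\nu(f)=\sin^2\theta$. Since $\theta\le\frac\pi2\sqrt\varphi$, we have $(2r_{\rm in}+1)\theta\le\pi/2$. The factor in (A1) is thus at least $\frac2\pi(2r_{\rm in}+1)$, and $A'$ satisfies $g$ with probability at least $\gamma/(23\varphi)$. Apply (A3) to $A'$. It makes $O(\sqrt{\varphi/\gamma})$ calls, each of cost $O^*(\varphi^{-1/2}+G)$. ∎

From now on we fix an equation $a\cdot x=t$ from Lemma 1, with $\sum_i|a_i|<2^B$ and $B=O(b+\log n)$. For the analysis, assume that it is solvable. Order binary vectors by $\sum_i2^ix_i$, and let $x^*$ be the first solution.

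Let $k\le0.47n$ be a positive multiple of $47$, and put
$$\delta=\frac{3k}{47},\qquad\text{so that}\qquad k+\delta\le\frac n2. \tag{1}$$
For $0\le j\le k$ define
$$R_j=j\log\tfrac{10}3+(k-j)\log\tfrac{10}7-\delta,\qquad P_j=\Big\lceil\frac{2^{R_j}}{k+1}\Big\rceil. \tag{2}$$
Since $R_j>0.45k$, we have $P_j\ge2$.

**Definition.** A set $E$ of $k$ items is *rich* if, for some $j$, there are $P_j$ subsets $D\subseteq E$ of size $j$ for which the numbers $a\cdot(x^*\oplus1_D)$ are pairwise different.

The protocol writes a solution as $y+z$. The part $z$ is held in the quantum register, and $y$ comes from a classical list whose sums all have the same residue modulo a prime. A rich set supplies so many splittings that a random residue has a good chance to fit one of them. The inner oracle checks only the residue of $z$, and the outer oracle runs through the list.

For a given $j$, write $u=j/k$, $R=R_j$, $P=P_j$, and set
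$$\lambda=\tfrac32R-2k\,h(u/2),\qquad \ell=\big\lfloor\min\{\max\{\lambda,0\},\,n-2k\}\big\rfloor, \tag{3}$$
$$Y=2k\,h(u/2)+\ell,\qquad Z=2k\,h\big(\tfrac{1-u}2\big)+n-2k-\ell. \tag{4}$$
The numbers $2^R$, $2^Y$ and $2^Z$ are rational, so all parameters can be computed exactly. A threshold $K=O(nB)$ is fixed in Sec. III-D.

**Algorithm 1: Nested search**

1. Draw a uniform set $M$ of $2k$ items and a uniform binary mask $m$ supported on $M$. Put $a'_i=(1-2m_i)a_i$ and $t'=t-a\cdot m$.
2. Draw $j$ uniformly from $\{0,\dots,k\}$, and stop if $P>\binom kj$. Let $L$ be the first $\ell$ items outside $M$.
3. Draw a uniform prime $q\in[P,2P]$ and a uniform residue $\rho$ modulo $q$.
4. Let $\Lambda$ be the set of binary vectors $y$ supported on $M\cup L$ that have exactly $j$ ones in $M$ and satisfy $a'\cdot y\equiv\rho\pmod q$. Stop if $|\Lambda|>K2^Y/P$.
5. Let $\nu$ be the product distribution in which $z_i=1$ has probability $(1-u)/2$ on $M$, probability $0$ on $L$, and probability $1/2$ elsewhere. Define
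   - $f(z)$: $a'\cdot z\equiv t'-\rho\pmod q$;
   - $g(z)$: some $y\in\Lambda$ has $y+z\in\{0,1\}^n$ and $a'\cdot(y+z)=t'$.
6. Put $\gamma=2^{-Z}$ and $\varphi=\min\{1,K/P\}$. Stop if $\gamma>\varphi$, and otherwise run Lemma 2.
7. If the measured $z$ satisfies $g$, find a corresponding $y$ classically and return $(y+z)\oplus m$.

By the definition of $\Lambda$, $g$ implies $f$. Every binary vector $v$ satisfies
$$a'\cdot v=a\cdot(v\oplus m)-a\cdot m, \tag{5}$$
so any returned vector solves $a\cdot x=t$.

### C. Comparing costs

**Lemma 3.** Algorithm 1 takes time $O^*(2^{n/2-\delta})$, classical memory $O^*(2^k)$ and $O(n+b)$ qubits.

*Proof.* Step 2 ensures $P\le2^k$. Appendix A shows that $O^*(P)$ classical preprocessing time and memory suffice to compute $|\Lambda|$ and to implement the oracle for $g$ with $G=O^*(1+|\Lambda|)$. It also gives the qubit count. By Lemma 2 and $P\ge2^R/(k+1)$, the total time is $O^*(2^k+2^\tau)$, where
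$$\tau=\tfrac12Z+\max\{0,\;Y-\tfrac32R\}.$$
In view of (1), it remains to show $\tau\le n/2-\delta+1/2$.

Put $\chi(u)=\log\frac{10}7+u\log\frac73$, so that $R=k\chi(u)-\delta$. Appendix B proves that for all $u\in[0,1]$,
$$F_1(u):=h\big(\tfrac{1-u}2\big)+2h\big(\tfrac u2\big)-\tfrac32\chi(u)\le1-\tfrac52\cdot\tfrac3{47}, \tag{6}$$
$$F_2(u):=h\big(\tfrac{1-u}2\big)+h\big(\tfrac u2\big)-\tfrac34\chi(u)\le1-\tfrac74\cdot\tfrac3{47}. \tag{7}$$
Note that $Y-\frac32R=\ell-\lambda$. There are three cases.

If $\lambda<0$, then $\ell=0$, and (6) gives
$$\tau=\tfrac n2+k\,(F_1(u)-1)+\tfrac32\delta\le\tfrac n2-\delta .$$

If $0\le\lambda\le n-2k$, then $\lambda-1<\ell\le\lambda$, and (7) gives
$$\tau=\tfrac12Z\le\tfrac n2+k\,(F_2(u)-1)+\tfrac34\delta+\tfrac12\le\tfrac n2-\delta+\tfrac12 .$$

If $\lambda>n-2k$, then $\ell=n-2k$, and $\tau=k\,h(\frac{1-u}2)\le k\le n/2-\delta$. ∎

### D. Termination criteria

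The inner iteration count is fixed by $\varphi$, so no sampling routine is needed to tune it. We now choose $K$ so that the stopping rules leave enough successful runs.

**Lemma 4.** For a suitable $K=O(nB)$, the following holds. If at least one third of all sets of $k$ items are rich, Algorithm 1 returns a solution with probability $\Omega(1/(n^3B))$.

*Proof.* Put $x=x^*\oplus m$, so that $a'\cdot x=t'$ by (5). Let $E=\{i\in M:x_i=1\}$. Because of the mask, $E$ is a uniform subset of $M$. It has size $k$ with probability at least $1/(2k+1)$, and conditioned on this it is uniform among all sets of $k$ items. Hence, with probability $\Omega(1/n^2)$, the set $E$ is rich and step 2 draws a value $j$ witnessing this. Condition on such a choice. Then $P\le\binom kj$.

*The splittings.* For each of the $P$ witnessing sets $D$, put $y_D=1_D+x|_L$ and $z_D=x-y_D$. Both vectors are binary, because $D\subseteq E$. The vector $z_D$ vanishes on $L$ and has $k-j$ ones in $M$, so $\nu(z_D)=2^{-Z}$. By (5),
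$$a'\cdot(x-1_D)=a\cdot(x^*\oplus1_D)-a\cdot m .$$
The $P$ numbers $a'\cdot y_D$ are therefore pairwise different.

*The prime.* The difference of two of these numbers is nonzero and less than $2^B$ in absolute value, so it has at most $B$ prime divisors. The interval $[P,2P]$ contains $\Omega(P/\log(2P))$ primes, and $\log(2P)\le n$. Thus two of the numbers agree modulo $q$ with probability $O(nB/P)$.

The expected number of ordered pairs $(D,D')$ with equal residues, including $D=D'$, is then at most $C_0nBP$ for an absolute constant $C_0$. With probability at least $1/2$ it is at most $2C_0nBP$. In that case the Cauchy–Schwarz inequality shows that the numbers $a'\cdot y_D$ occupy at least $P/(2C_0nB)$ residues. Since $q\le2P$, this is at least a fraction $\eta=1/(4C_0nB)$ of all residues. Fix such a prime, and set $K=4/\eta$.

*The residue.* There are $\binom{2k}j2^\ell\le2^Y$ candidates for $y$. Averaging over $\rho$ gives
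$$\mathbb E\,|\Lambda|\le2^Y/P,\qquad\mathbb E\,\nu(f)=1/q\le1/P .$$
By Markov's inequality, each of the events $|\Lambda|>K2^Y/P$ and $\nu(f)>K/P$ has probability at most $\eta/4$. So with probability at least $\eta/2$, neither occurs and some $y_D$ lies in $\Lambda$.

In this case $g(z_D)$ holds, and $\gamma\le\nu(g)\le\nu(f)\le\varphi$. No stopping rule applies, and Lemma 2 succeeds with probability at least $1/2$. Multiplying the probabilities proves the claim. ∎

## IV. Classical Pruning of Partial Assignments

We now treat sets that are not rich. The algorithm cannot test richness, because it does not know $x^*$. It can, however, list all partial assignments with sparse neighborhoods, and there are few of them.

Let $E$ be a set of $k$ items. From each class of vectors $v\in\{0,1\}^E$ with the same sum $\sum_{i\in E}a_iv_i$, keep the first. Call the resulting family $\mathcal C_E$. It contains $x^*|_E$, since otherwise replacing this part of $x^*$ would give an earlier solution.

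For vectors $v,v'\in\{0,1\}^E$ at Hamming distance $j$, put $T(v,v')=(3/10)^j(7/10)^{k-j}$. This is the noise operator on the cube [25]. Define
$$S_E=\Big\{v\in\mathcal C_E:\ \sum_{v'\in\mathcal C_E}T(v,v')\le2^{-\delta}\Big\}. \tag{8}$$

**Lemma 5.**

1. $|S_E|\le2^{k-\delta}$.
2. $S_E$ can be computed classically in time and memory $O^*(2^k)$.
3. If $E$ is not rich, then $x^*|_E\in S_E$.

*Proof.* (1) The matrix $T$ is the $k$-th tensor power of
$$\begin{pmatrix}7/10&3/10\\3/10&7/10\end{pmatrix},$$
whose eigenvalues are $1$ and $2/5$. So $T$ is positive semidefinite, and the constant vector is an eigenvector with eigenvalue $1$. Projecting the indicator vector of $S_E$ onto the constant vector gives the first inequality in
$$\frac{|S_E|^2}{2^k}\le\sum_{v,v'\in S_E}T(v,v')\le|S_E|\,2^{-\delta}.$$
The second follows from (8) and $S_E\subseteq\mathcal C_E$.

(2) Sorting the $2^k$ sums gives $\mathcal C_E$. Apply $T$ to its indicator vector one tensor factor at a time. This takes $O(k2^k)$ exact operations on rationals of $O(k)$ bits.

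(3) Suppose that $x^*|_E\notin S_E$. Then its sum in (8) exceeds $2^{-\delta}$. For some $j$, the members of $\mathcal C_E$ at distance $j$ from $x^*|_E$ contribute more than $2^{-\delta}/(k+1)$. By (2), each contributes exactly $2^{-R_j-\delta}$, so there are at least $P_j$ of them. Members of $\mathcal C_E$ have different sums, so $E$ is rich. ∎

The size bound comes from the spectrum of $T$, while part 3 concerns the particular point $x^*$. The solution therefore does not have to be typical in any sense. The lemma does not control the distance $j$, which is why (6) and (7) are needed on all of $[0,1]$.

**Algorithm 2: Pruned search**

1. Draw a uniform pair of disjoint sets $E_1,E_2$ of $k$ items each, and compute $S_{E_1}$ and $S_{E_2}$.
2. Search $S_{E_1}\times S_{E_2}\times\{0,1\}^{n-2k}$ for a solution, as in the following proof.

**Lemma 6.** Algorithm 2 takes time $O^*(2^{n/2-\delta})$, classical memory $O^*(2^k)$ and $O(n+b)$ qubits. If fewer than one third of all sets of $k$ items are rich, it finds a solution with probability $\Omega(1)$.

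*Proof.* Step 1 meets the resource bounds by (1) and Lemma 5. By a union bound, neither $E_1$ nor $E_2$ is rich with probability at least $1/3$. In that case $x^*$ lies in the search space of step 2.

*Case $k\le n/4$.* We use a second nested amplification. Put $N=2^{n-2k}$ and draw $r$ uniformly from $\{0,\dots,\lceil\sqrt N\rceil-1\}$. Let $U$ be the following circuit.

- It prepares a uniform superposition over two indices of $k-\delta$ bits each.
- It loads the corresponding entries of $S_{E_1}$ and $S_{E_2}$ by scanning both lists. Unused indices load the zero vector.
- It prepares a uniform superposition over the other $n-2k$ variables and applies $r$ Grover iterations to them, with the oracle $a\cdot x=t$.

The cost of $U$ is $O^*(2^k+2^{n/2-k})=O^*(2^{n/2-k})$.

Consider the pair of indices belonging to $x^*$, and let it have $N_1\ge1$ completions to a solution. If $N_1=N$, the inner search always succeeds. Otherwise
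$$\sin2\theta=2\sqrt{N_1(N-N_1)}/N\ge N^{-1/2},$$
and (A2) gives mean success probability at least $1/4$. In both cases, with probability at least $1/7$ over $r$, the inner search succeeds with probability at least $1/8$.

For such $r$, the circuit $U$ produces a solution with probability at least $2^{-2(k-\delta)}/8$. By (A3), $O(2^{k-\delta})$ calls suffice, and the total time is $O^*(2^{n/2-\delta})$.

*Case $k>n/4$.* We use the classical method of Schroeppel and Shamir [9]. Split the other items into two sets of size at most $\lceil n/2\rceil-k\le k+1$, and let $W_1,W_2$ be the lists of all their assignments.

A priority queue generates the sums of $S_{E_1}\times W_1$ in increasing order. A second one generates those of $S_{E_2}\times W_2$ in decreasing order. Both use memory $O^*(2^k)$, and each stream has $O(2^{n/2-\delta})$ entries. Advancing the first stream when the total is below $t$, and the second when it is above $t$, finds a solution. ∎

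## V. Results

### A. The worst-case bound

**Theorem 1.** For every fixed $0<s\le0.47$, there is an algorithm that finds an optimal solution of any binary knapsack instance with $n$ items and $b$-bit numbers, with probability at least $2/3$, in time
$$O^*\big(2^{(1/2-3s/47)\,n}\big).$$
It uses $O(n+b)$ qubits, $O^*(2^{sn})$ bits of classical memory and no QRAM. In particular, $s=0.47$ gives time $O^*(2^{0.47n})$.

*Proof.* Put $k=47\lfloor sn/47\rfloor$. If $k=0$, then $n$ is bounded and exhaustive search suffices. Otherwise $\delta\ge3sn/47-3$.

Consider one equation from Lemma 1. Run Algorithms 1 and 2, and verify every output. If the equation is solvable, the hypothesis of either Lemma 4 or Lemma 6 holds, so a solution is found with inverse polynomial probability. Polynomially many repetitions make the failure probability smaller than any prescribed inverse polynomial. If the equation is unsolvable, no output passes verification. Lemmas 3 and 6 bound the resources in both cases.

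By Lemma 1, polynomially many such calls decide whether a feasible assignment of profit at least $V$ exists, and find one if so. Binary search over $O(b+\log n)$ values of $V$ gives the optimum. A union bound over all calls completes the proof. ∎

### B. Comparison with earlier bounds

The table lists worst-case bounds that use at most linearly many qubits and no QRAM. Bounds for Subset Sum carry over to knapsack by Lemma 1. Our exponents are rounded up.

| Algorithm | Time exponent | Classical memory exponent |
|---|---|---|
| GAS with uniform preparation [3] | $1/2$ | $0$ |
| Classical [12] | $1/2-1/450000$ | $0.24725$ |
| Classical [11] | $0.49$ | at most $0.49$ |
| Theorem 1, $s=0.16$ | $0.4898$ | $0.16$ |
| Theorem 1, $s=0.24725$ | $0.4843$ | $0.24725$ |
| Theorem 1, $s=0.47$ | $\mathbf{0.47}$ | $0.47$ |

By Proposition 1, the protocol of [6] has the same exponent as GAS with the same state preparation. Theorem 1 holds for every correlation between weights and profits and for every capacity to weight ratio.

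## VI. Outlook

Nested Amplitude Amplification lowers the worst-case exponent of the binary knapsack problem to $0.47$ without QRAM and with a linear number of qubits. The result is asymptotic. It uses exponential classical memory and exponentially deep circuits, and we make no claim about the instance sizes simulated in [6]. Instances with small coefficients remain easier to solve by dynamic programming.

Two questions remain open. The first is whether the average-case exponent $0.43$ of [17] can be reached in the worst case. Our analysis discards all but one assignment for each sum, although repeated sums could also help the nested search. The second is whether a quantum algorithm can achieve an exponent below $1/2$ when the classical memory is polynomial as well.

## References

[1] L. K. Grover, "A fast quantum mechanical algorithm for database search," STOC 1996.

[2] G. Brassard, P. Høyer, M. Mosca, A. Tapp, "Quantum amplitude amplification and estimation," Contemp. Math. 305, 2002.

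[3] A. Gilliam, S. Woerner, C. Gonciulea, "Grover adaptive search for constrained polynomial binary optimization," Quantum 5, 2021.

[4] S. Wilkening et al., "A quantum algorithm for solving 0-1 knapsack problems," arXiv:2310.06623.

[5] N. J. Cerf, L. K. Grover, C. P. Williams, "Nested quantum search and structured problems," Phys. Rev. A 61, 2000.

[6] L. Demmler, M. Hess, "A nested amplitude amplification protocol for the binary knapsack problem," arXiv:2604.05776.

[7] J. Nederlof, E. J. van Leeuwen, R. van der Zwaan, "Reducing a target interval to a few exact queries," MFCS 2012.

[8] E. Horowitz, S. Sahni, "Computing partitions with applications to the knapsack problem," J. ACM 21, 1974.

[9] R. Schroeppel, A. Shamir, "A $T=O(2^{n/2})$, $S=O(2^{n/4})$ algorithm for certain NP-complete problems," SIAM J. Comput. 10, 1981.

[10] B. Li, L. Ye, "Subset Sum via partial match," arXiv:2610.10446.

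[11] OpenAI, "Subset Sum in time $O(2^{0.49n})$," preprint, github.com/openai/math, 2026.

[12] "Deterministic Subset Sum via space-efficient partial match," arXiv:2612.40420.

[13] D. J. Bernstein, S. Jeffery, T. Lange, A. Meurer, "Quantum algorithms for the subset-sum problem," PQCrypto 2013.

[14] N. Chukhin, A. S. Kulikov, M. Levitskii, I. Mihajlin, "Improved quantum algorithms for Subset Sum and $k$-SUM," arXiv:2608.07309.

[15] S. Jaques, A. Schrottenloher, "Low-gate quantum golden collision finding," SAC 2020.

[16] M. Baumann, C. Linnhoff-Popien, "Sampling the excess: faster quantum algorithms for Pigeonhole Equal Subset Sum," arXiv:2612.10800.

[17] A. Helm, A. May, "The power of few qubits and collisions – Subset Sum below Grover's bound," PQCrypto 2020.

[18] A. Chailloux, M. Naya-Plasencia, A. Schrottenloher, "An efficient quantum collision search algorithm and implications on symmetric cryptography," ASIACRYPT 2017.

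[19] N. Howgrave-Graham, A. Joux, "New generic algorithms for hard knapsacks," EUROCRYPT 2010.

[20] X. Bonnetain, R. Bricout, A. Schrottenloher, Y. Shen, "Improved classical and quantum algorithms for subset-sum," ASIACRYPT 2020.

[21] P. Austrin, P. Kaski, M. Koivisto, J. Nederlof, "Dense Subset Sum may be the hardest," STACS 2016.

[22] J. Nederlof, K. Węgrzycki, "Improving Schroeppel and Shamir's algorithm for Subset Sum via orthogonal vectors," STOC 2021.

[23] T. Randolph, K. Węgrzycki, "Beating meet-in-the-middle for subset balancing problems," arXiv:2511.10823.

[24] M. Boyer, G. Brassard, P. Høyer, A. Tapp, "Tight bounds on quantum searching," Fortschr. Phys. 46, 1998.

[25] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[26] J. Allcock, Y. Hamoudi, A. Joux, F. Klingelhöfer, M. Santha, "Classical and quantum algorithms for variants of Subset-Sum via dynamic programming," ESA 2022.

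## Appendix A: Oracle Construction

*The classical list.* We use dynamic programming modulo $q$, as in [26]. For each prefix of the items in $M\cup L$, each number of ones in $M$ and each residue, store the number of assignments with these data. The table has $O(n^2q)$ entries of $O(n)$ bits and is filled one item at a time. One entry equals $|\Lambda|$. Backtracking through nonzero entries lists $\Lambda$ with polynomial delay. The list is regenerated at each use and never stored.

The prime $q$ is found by rejection sampling. Stopping after polynomially many trials loses only a constant factor in the success probability.

*State preparation and inner oracle.* The state for $\nu$ is a product of biased Hadamard rotations. The oracle for $f$ computes $a'\cdot z\bmod q$ by controlled additions of classical constants, applies a conditional phase and uncomputes.

*Outer oracle.* Compute $a'\cdot z$ into a register. The classical machine then runs through $y\in\Lambda$. For each $y$, it increments an $(n+1)$-qubit counter, controlled on two conditions:

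- $z$ vanishes on the support of $y$;
- the sum register equals the classical constant $t'-a'\cdot y$.

A phase is applied if the counter is nonzero. A second pass decrements the counter, and the sum register is uncomputed. This takes $O^*(1+|\Lambda|)$ gates. Every $y$ is tested separately, so repeated sums and overlapping pairs $y,z$ affect neither correctness nor cost.

*Loading a list in Algorithm 2.* For each classical entry, XOR it into the target register, controlled on the index register holding its position.

All of these circuits, and the reflections about $|0\rangle$, reuse $O(n+B)=O(n+b)$ qubits. No gate depends on a memory access made in superposition. For a fixed finite universal gate set, approximating each gate to error $2^{-O(n)}/\mathrm{poly}(b)$ costs only a polynomial factor.

## Appendix B: Entropy Estimates

For $0<\beta<1$ and $0\le v\le1$, Gibbs' inequality states that
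$$h(v)\le\log\frac1{1-\beta}+v\log\frac{1-\beta}\beta .$$
This bounds $F_1$ and $F_2$ by affine functions of $u$. To six decimal places,
$$\log3=1.584963,\quad\log5=2.321928,\quad\log7=2.807355,$$
$$\log11=3.459432,\quad\log29=4.857981 .$$

For (6), take $\beta=1/3$ for $h(\frac{1-u}2)$ and $\beta=1/6$ for $h(\frac u2)$. Then
$$F_1(u)\le\Big[\log3-\tfrac12+2\log\tfrac65-\tfrac32\log\tfrac{10}7\Big]+u\Big[\log5-\tfrac12-\tfrac32\log\tfrac73\Big].$$
The first bracket is less than $0.8392$ and the second is less than $-0.011$. Hence
$$F_1(u)<0.8392<\tfrac{79}{94}=1-\tfrac52\cdot\tfrac3{47}.$$

For (7), take $\beta=4/11$ and $\beta=4/29$, respectively. Then
$$F_2(u)\le\Big[\log\tfrac{11}7+\tfrac12\log\tfrac74+\log\tfrac{29}{25}-\tfrac34\log\tfrac{10}7\Big]+u\Big[\log\tfrac52-\tfrac12\log\tfrac74-\tfrac34\log\tfrac73\Big].$$
The first bracket is less than $0.8840$ and the second is less than $0.0015$. Hence
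$$F_2(u)<0.8855<\tfrac{167}{188}=1-\tfrac74\cdot\tfrac3{47}.$$
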